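\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\I}{\mathbb I}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}

\title{Thresholding Statistics for High Dimensional Covariance Matrices at Every Threshold Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the null distribution of the thresholding statistic of Chen, Guo and Qiu (2019) for comparing two $p$-dimensional covariance matrices. Their central limit theorem covers thresholds $4s\log p$ with $s>1/2-\xi/4$ when the sample size $n$ is of order $p^\xi$, and with $s>1/2$ when $\log p\asymp n^\varpi$, $\varpi<1/5$. We prove it for every $s\in(0,1)$ whenever $\log p=o(n)$, under weaker dependence conditions. What does break down at low thresholds is the Gaussian formula for the variance. In both growth regimes it holds for $s>(1-\xi)/2$ and can fail at every $s<(1-\xi)/2$, where $\xi=0$ in the second regime. Centering and scaling with cyclically shifted data avoids this formula. It yields a multi-level test of size $\alpha+O(p^{-c})$ over any compact range of levels in $(0,1)$.
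\end{abstract}

\section{Introduction}

Whether two populations share a covariance matrix matters before data are pooled for classification or for a test of means. It is also of direct interest when gene co-expression is compared between two conditions. If the dimension far exceeds the sample sizes, the choice of test depends on the kind of difference expected. The $\ell_2$-test of Li and Chen (2012) suits many small differences, and the $\ell_{\max}$-test of Cai, Liu and Xia (2013) suits a few large ones. For means, differences that are both few and small are handled by Higher Criticism (Donoho and Jin, 2004; Delaigle, Hall and Jin, 2011) and by multi-level thresholding (Zhong, Chen and Xu, 2013).

Chen, Guo and Qiu (2019), henceforth CGQ, carried thresholding over to covariances. Their statistic $T_n(s)$ adds up the squared standardized differences of sample covariances that exceed $4s\log p$. Entries in one row of a sample covariance matrix are dependent however far apart they are, and CGQ control this dependence by keeping the threshold high. Their Theorem~1 gives asymptotic normality for $s>1/2-\xi/4$ if $n\asymp p^\xi$ with $\xi<2$, and for $s>1/2$ if $\log p\asymp n^\varpi$ with $\varpi<1/5$. Their multi-level test also needs an accurate estimate of the null mean, and the explicit estimate they give is justified for $s>1-\xi/2$. The restriction on $s$ raises their detection boundary at moderate sparsity. Chen, Qiu and Zhang (2023) used the same blocking and coupling method for the one-sample problem, and reached the optimal boundary on part of the sparsity range.

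This paper removes the restriction on $s$ and identifies what actually changes at low thresholds.
\begin{enumerate}
\item $T_n(s)$ is asymptotically normal for all $s\in(0,1)$ whenever $\log p=o(n)$. Correlations may equal one, and a variable may depend strongly on $p^\gamma$ others if $\gamma<\min\{s,(1-s)/2\}$. This bound on $\gamma$ is optimal for $s\ge1/3$.
\item The Gaussian variance formula has the sharp cutoff $s=(1-\xi)/2$.
\item A data-driven multi-level test has asymptotically exact size, with a polynomially small error, at arbitrarily low levels $s$. It needs no assumption on an estimator of the mean.
\end{enumerate}

The normal limit comes from the cumulant criterion of Janson (1988), combined with spanning tree bounds of the kind used for subgraph counts. That criterion ignores finitely many cumulants, so we need not know whether the linear or the quadratic part of $T_n(s)$ dominates. For the test we break the pairing of two variables by a cyclic shift, a familiar resampling device. Here it makes the kernel exactly degenerate, which allows Stein's method in the form of Barbour, Karo\'nski and Ruci\'nski (1989).

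Section 2 fixes notation. Sections 3 and 4 treat one threshold and many thresholds, Section 5 treats power, and Section 6 lists what remains open. All proofs are in the Appendix.

\section{Preliminary}

For $g=1,2$, let $X_{gk}=(X_{gk1},\dots,X_{gkp})^{\mathrm T}$, $k\le n_g$, be i.i.d.\ with covariance matrix $\Sigma_g=(\sigma_{ijg})$ and correlations $\rho_{ijg}$. The two samples are independent, and their laws may change with $p$. The null hypothesis is $H_0:\Sigma_1=\Sigma_2$, which does not force the two laws to agree. All our statistics are unchanged by a translation of either sample, so we take the means to be zero.

Put $n=n_1n_2/(n_1+n_2)$, $q=p(p+1)/2$ and $\theta_{ijg}=\var(X_{g1i}X_{g1j})$. Let $\hat\sigma_{ijg}$ and $\hat\theta_{ijg}$ be the empirical mean and variance, with divisor $n_g$, of the products $(X_{gki}-\bar X_{gi})(X_{gkj}-\bar X_{gj})$. Define
\[
F_{ij}=\frac{\hat\sigma_{ij1}-\hat\sigma_{ij2}}{(\hat\theta_{ij1}/n_1+\hat\theta_{ij2}/n_2)^{1/2}},\qquad M_{ij}=F_{ij}^2,
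\]
with $F_{ij}=0$ if the denominator vanishes. The \emph{column} $Z_i\in\mathbb R^{n_1+n_2}$ collects all observations of variable $i$. Thus $F_{ij}=F(Z_i,Z_j)$ for a symmetric function $F$.

For random vectors $U$ and $U'$, let $\zeta(U,U')$ be the total variation distance between their joint law and the product of their laws. This is the $\beta$-mixing coefficient (Bradley, 2005). A quantity is \emph{negligible} if it is $O(p^{-M})$ for every fixed $M$, uniformly in all indices. Limits are taken as $p\to\infty$.

\section{Thresholding statistics for covariance matrices}

With $\lambda(s)=4s\log p$, the statistic of CGQ is
\[
T_n(s)=\sum_{i\le j}M_{ij}\I\{M_{ij}>\lambda(s)\}.
\]
We use the following conditions, in which $\tau$, $C$ and $\rho_0$ are positive constants.

\begin{assumption} $\log p=o(n)$. \end{assumption}
\begin{assumption} $\tau\le\sigma_{iig}\le1/\tau$ and $\theta_{ijg}\ge\tau$ for all $i,j,g$. \end{assumption}
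\begin{assumption} $E\exp(\tau X_{g1i}^2)\le C$ for all $i,g$. \end{assumption}
\begin{assumption} $|\rho_{ijg}|\le1-\rho_0$ for all $i\ne j$ and $g$. \end{assumption}
\begin{assumption}
There is an unknown graph on $\{1,\dots,p\}$ whose closed neighbourhoods $N(i)$ have at most $b$ elements and which has the following property. For each fixed $K$, with $N(A)=\bigcup_{i\in A}N(i)$, the quantity
\[
\max_{g}\max_{|A|\le K}\ n_g\,\zeta\big\{(X_{g1i})_{i\in A},\,(X_{g1j})_{j\notin N(A)}\big\}
\]
is negligible.
\end{assumption}

Assumption 1 covers both growth regimes of CGQ. Assumptions 2 and 3 are theirs. Assumption 4 is half of their fourth condition, and Theorem 1 does not use it.

CGQ assume that the variables are exponentially $\beta$-mixing in some order. This implies Assumption 5 with $b=O(\log^2p)$ when $n_1+n_2$ is at most a power of $p$, as it is in their regimes for comparable sample sizes. To see this, join indices that are at most $\log^2p$ apart in that order. Then $A\cup N(A)^c$ splits into at most $2K+1$ runs, each inside $A$ or inside $N(A)^c$, with gaps longer than $\log^2p$. Decouple the runs one at a time.

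The random denominator of $F_{ij}$ can be extremely small on a very rare event, so the assumptions do not control the moments of $T_n(s)$ itself. We therefore define $\mu(s)$ and $\sigma^2(s)$ as the mean and variance of
\[
\bar T_n(s)=\sum_{i\le j}L_{ij}(s),\qquad L_{ij}(s)=\min(M_{ij},8\log p)\,\I\{M_{ij}>\lambda(s)\}.
\]
Under $H_0$, Lemma 1 shows that $T_n=\bar T_n$ with probability $1-p^{-2+o(1)}$. The Gaussian variance formula of CGQ is
\[
\tilde\sigma^2(s)=qE[G^4\I\{G^2>\lambda(s)\}]=p^{2-2s+o(1)},\qquad G\sim N(0,1).
\]

\begin{proposition}
Fix $s\in(0,1)$. Let $H_0$ and Assumptions 1--3 and 5 hold.
\begin{enumerate}
\item[(i)] If $b\le p^\gamma$ for some $\gamma<\min\{s,(1-s)/2\}$, then $\sigma^2(s)\ge p^{2-2s-o(1)}$.
\item[(ii)] If Assumption 4 holds, $b=p^{o(1)}$ and $\log p=o(n^{1/3})$, then
\[
\sigma^2(s)=\tilde\sigma^2(s)\{1+o(1)\}+O(p^{3-4s+o(1)}/n).
\]
Hence $\sigma^2(s)/\tilde\sigma^2(s)\to1$ for $s>(1-\xi)/2$, where $\xi=\liminf\log n/\log p$.
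\item[(iii)] Let $n_1=n_2$, $\log p\le n^\varpi$ for some $\varpi<1/3$, and $\log n/\log p\to\xi\in[0,1)$. For every $s<(1-\xi)/2$ there are populations with independent bounded coordinates that satisfy $H_0$ and Assumptions 2--5, and for which $\sigma^2(s)/\tilde\sigma^2(s)\to\infty$.
\end{enumerate}
\end{proposition}

The populations in (iii) meet all the distributional conditions of CGQ. So the cutoff $1/2-\xi/4$ in their variance formula improves to $1/2-\xi/2$, and no further. The excess variance arises because the chance of an exceedance in row $i$ depends slightly on $Z_i$. It does not affect normality.

\begin{theorem}
Fix $s\in(0,1)$. Let $H_0$ and Assumptions 1--3 and 5 hold.
\begin{enumerate}
\item[(i)] If $b\le p^\gamma$ for some $\gamma<\min\{s,(1-s)/2\}$, then
\[
\{T_n(s)-\mu(s)\}/\sigma(s)\xrightarrow{d}N(0,1).
\]
In particular, this holds for every $s\in(0,1)$ when $b=p^{o(1)}$.
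\item[(ii)] For every $\gamma>(1-s)/2$ there are Gaussian populations satisfying these assumptions with $b\le p^\gamma$, for which the convergence in (i) fails.
\end{enumerate}
\end{theorem}

For $s>1$, Lemma 1 gives $T_n(s)=0$ with probability tending to one. The range of $s$ therefore cannot be extended past 1.

\section{Multi-thresholding test}

Theorem 1 alone does not give a test. The mean $\mu(s)$ is unknown, and by Proposition 1(iii) $\tilde\sigma(s)$ may be the wrong scale. We obtain both centering and scale from shifted data.

Let $S$ shift a column cyclically by one position within each sample. For an integer lag $\ell$, put $M^{(\ell)}_{ij}=F(Z_i,S^\ell Z_j)^2$. Fix an integer $R\ge1$, and define
\begin{align*}
\hat\mu(s)&=\frac1R\sum_{\ell=1}^R\sum_{i<j}M^{(\ell)}_{ij}\,\I\{M^{(\ell)}_{ij}>\lambda(s)\},\\
\hat\sigma^2(s)&=\frac{R+1}{R^2}\sum_{\ell=1}^R\sum_{i<j}(M^{(\ell)}_{ij})^2\,\I\{M^{(\ell)}_{ij}>\lambda(s)\}.
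\end{align*}
We have $F(z,Sz')=F(S^{-1}z,z')$, and $SZ_j$ has the same law as $Z_j$. So if $Z_i$ and $Z_j$ are independent,
\begin{equation}\label{key}
M_{ij}^{(\ell)}\text{ and }M_{ij}\text{ have the same law given }Z_i,\text{ and also given }Z_j.
\end{equation}
Subtracting $\hat\mu(s)$ thus removes the row effects behind Proposition 1(iii), together with the mean.

Fix $0<s_0<1-\eta<1$. Let $s_a=s_0+a/\log^2p$, $a=0,\dots,J$, be all the points of this form in $[s_0,1-\eta]$. The multi-level statistic is
\[
\cV_n=\max_{0\le a\le J}\frac{T_n(s_a)-\hat\mu(s_a)}{\hat\sigma(s_a)}.
\]
Let $\mathbb B$ be a Brownian motion independent of the data. Let $\hat c_\alpha$ be the upper $\alpha$ quantile, given the data, of $\max_a\mathbb B\{\hat\sigma^2(s_a)\}/\hat\sigma(s_a)$. The test rejects when $\cV_n>\hat c_\alpha$, and it accepts if some $\hat\sigma(s_a)$ is zero.

\begin{theorem}
Let $H_0$ and Assumptions 1--5 hold with $b=p^{o(1)}$.
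\begin{enumerate}
\item[(i)] There is $c>0$ such that $\sup_{0<\alpha<1}|P(\cV_n>\hat c_\alpha)-\alpha|=O(p^{-c})$.
\item[(ii)] If $\log p\le n^\varpi$ for some $\varpi<1/3$, then, with $y=\log\log p$,
\[
P\Big\{\sqrt{2y}\,\cV_n-2y-\tfrac12\log y+\tfrac12\log\pi-\log(1-s_0-\eta)\le x\Big\}\to\exp(-e^{-x}).
\]
\end{enumerate}
\end{theorem}

The limit in (ii) has the same constants as Theorem 2 of CGQ, where the maximum runs over an interval of levels instead of a grid. Here $s_0$ may be any positive number, and the centering is computed from the data.

\section{Power and detection boundary}

On the scale used by CGQ, the strength of entry $(i,j)$ is
\[
r_{ij}=\frac{(\sigma_{ij1}-\sigma_{ij2})^2}{4(\theta_{ij1}/n_1+\theta_{ij2}/n_2)\log p}.
\]
The boundary of Ingster (1997) and Donoho and Jin (2004) is
\[
\rho(\beta)=\begin{cases}\beta-1/2,&1/2<\beta\le3/4,\\ (1-\sqrt{1-\beta})^2,&3/4<\beta<1.\end{cases}
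\]
The boundary of the CGQ test lies above $\rho(\beta)$ for $\beta<5/8-\xi/16$. Access to low thresholds removes this loss.

\begin{proposition}
Let Assumptions 1--5 hold with $b=p^{o(1)}$, and fix $\alpha\in(0,1)$, $\beta\in(1/2,1)$ and $r>\rho(\beta)$. Suppose that $r_{ij}\ge r$ for at least $\lfloor q^{1-\beta}\rfloor$ pairs $i\le j$. If $s_0$ and $\eta$ are smaller than a positive number depending only on $(\beta,r)$, then $P(\cV_n>\hat c_\alpha)\to1$.
\end{proposition}

Chen, Qiu and Zhang (2023) showed that $\rho(\beta)$ is a minimax lower boundary in the one-sample problem. We do not prove a two-sample lower bound here.

\section{Discussion}

At low thresholds normality persists, and it is the Gaussian variance formula that fails. Three questions remain. For $s<1/3$ we do not know the largest admissible $\gamma$ in Theorem 1; it lies between $s$ and $(1-s)/2$. Our dependence condition is local, and we have not replaced it by a bound on the spectra of $\Sigma_1$ and $\Sigma_2$. Finally, the results are asymptotic, and we have not studied the finite-sample behaviour of the test.

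\section{Appendix}

Write $i\sim j$ if $j\in N(i)$, so that $i\sim i$. Write $x\preceq y$ if $x\le p^{o(1)}y$ uniformly in the indices. The positive constants $c$ and $C$ may change from line to line. Let $L^{(\ell)}_{ij}$ be $L_{ij}$ with $M_{ij}^{(\ell)}$ in place of $M_{ij}$, and let $L(z,z')$ be the function with $L_{ij}=L(Z_i,Z_j)$.

Total variation is subadditive over independent observations. By Assumption 5, the columns in a set $A$ of bounded size may therefore be made independent of those outside $N(A)$, at a negligible cost in total variation. Whenever we use this, the integrands and the number of terms are bounded by a power of $p$. We do not display the resulting negligible errors.

\subsection{Tail bounds}

\begin{lemma}
Let Assumptions 1--3 hold, and fix $x_0>0$. There are sets $\cG_i$, with $P(Z_i\notin\cG_i)$ negligible, such that the following hold uniformly in $x,x'\in[x_0,2]$ and $|\ell|,|\ell'|\le R$.
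\begin{enumerate}
\item[(a)] $P\{M^{(\ell)}_{ij}>\lambda(x)\}\preceq p^{-2x}$ if $\ell\neq0$ or $\sigma_{ij1}=\sigma_{ij2}$.
\item[(b)] $P\{F(z,Z_j)^2>\lambda(x)\}\preceq p^{-2x}$ for all $z\in\cG_i$ and all $j$.
\item[(c)] Let Assumptions 4 and 5 hold. If no index of $\{i,i'\}$ is adjacent to one of $\{j,j'\}$, and $(i,j,\ell)\ne(i',j',\ell')$, then
\[
P\{M^{(\ell)}_{ij}>\lambda(x),\ M^{(\ell')}_{i'j'}>\lambda(x')\}\preceq p^{-2(x+x')/(2-\rho_0)}.
\]
\item[(d)] $P\{M_{ij}>\lambda(x)\}\ge p^{-2(\sqrt x-\sqrt{r_{ij}})_+^2-o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=D/\hat V^{1/2}$, $t^2=\lambda(x)$, $\iota_1=1$ and $\iota_2=-1$. Let $\theta^{(\ell)}_{ijg}$ equal $\theta_{ijg}$ if $\ell=0$, and $\sigma_{iig}\sigma_{jjg}$ if $\ell\ne0$ or if $Z_j$ is replaced by an independent copy. Put $V=\sum_g\theta^{(\ell)}_{ijg}/n_g\asymp1/n$.

For each $\delta>0$ there are $A$ and $c>0$ such that, for $|\ell|\le2R$, each of the following bounds fails with probability $O(e^{-cn})$:
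\begin{equation}\label{lln}
\begin{gathered}
|\bar X_{gi}|\le\delta,\qquad \Big|\frac1{n_g}\sum_kX_{gki}X_{g,k+\ell,j}-\sigma_{ijg}\I(\ell=0)\Big|\le\delta,\\
\frac1{n_g}\sum_kX_{gki}^2\I(|X_{gki}|>A)\le\delta,\qquad \hat\theta^{(\ell)}_{ijg}\ge\theta^{(\ell)}_{ijg}-\delta .
\end{gathered}
\end{equation}
The first three follow from Bernstein's inequality. For $\ell\ne0$, one first splits the terms into three groups of independent terms. For the fourth, write $\hat\theta$ as an average of squared centered products minus $\hat\sigma^2$. Discard the terms containing an entry larger than a big constant. Then use the first two bounds with a smaller $\delta$, and Hoeffding's inequality.

Since $\log p=o(n)$, we may let $\delta\to0$ so slowly that the failure probabilities are negligible and $A^3(\log p/n)^{1/2}\to0$. Then $\hat V\ge\{1-o(1)\}V$ outside a negligible event, also when $Z_j$ is replaced by an independent copy.

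Let $\cG_i$ consist of the $z$ with two properties. First, $z$ satisfies the first three bounds in \eqref{lln} with $j=i$. Second, for every $j$, the probability that the bound on $\hat V$ fails for $(z,Z_j)$ is at most the square root of its average over $z$. By Markov's inequality, $P(Z_i\notin\cG_i)$ is negligible.

By Assumption 3, any two coordinates $Y=(Y_1,Y_2)$ of an observation satisfy
\begin{equation}\label{mgf}
\log Ee^{u^{\mathrm T}Y}\le\tfrac12\var(u^{\mathrm T}Y)+C\sum_{l=1}^2u_l^2\min(|u_l|,1).
\end{equation}

(b) With $w_{gk}=z_{gk}-\bar z_g$ we have $D=\sum_{g,k}\iota_gw_{gk}X_{gkj}/n_g$. For $z\in\cG_i$,
\[
\frac1{n_g}\sum_kw_{gk}^2=\sigma_{iig}+o(1),\qquad \frac1{n_g}\sum_kw_{gk}^2\min\big\{C|w_{gk}|(\log p/n)^{1/2},1\big\}=o(1).
\]
So \eqref{mgf} gives $\log E\exp(\vartheta D/\sqrt V)\le\{1+o(1)\}\vartheta^2/2$ for $|\vartheta|\le C\sqrt{\log p}$. Chernoff's bound and the lower bound on $\hat V$ prove (b).

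(c) Move the shifts onto columns $i$ and $i'$, and condition on these columns. Both numerators $D,D'$ are then linear in the independent pairs $(X_{gkj},X_{gkj'})$. By \eqref{lln}, their conditional correlation is $o(1)$ if $\ell\ne\ell'$. If $\ell=\ell'$, its modulus is at most $\max_g|\rho_{ii'g}\rho_{jj'g}|+o(1)\le1-\rho_0+o(1)$. With $t'^2=\lambda(x')$, the four variables
\[
(\pm tD/\sqrt V\pm t'D'/\sqrt{V'})/\sqrt{t^2+t'^2}
\]
thus have conditional variance at most $2-\rho_0+o(1)$. On the event in (c), one of them exceeds $\{1-o(1)\}\sqrt{t^2+t'^2}$. Apply \eqref{mgf} as in (b).

(a) The products $\bar X_{gi}\bar X_{gj}$ are $o(t/\sqrt n)$ outside a negligible event, so we may drop the centering. For $\ell=0$, the products $X_{gki}X_{gkj}$ are i.i.d.\ and sub-exponential. After centering, their cumulant function is $\theta_{ijg}u^2/2+O(|u|^3)$ near zero. Chernoff's bound applies, since it uses $u=O(t/\sqrt n)=o(1)$.

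For $\ell\ne0$, take $\ell>0$ by symmetry. The $\ell$ terms that wrap around contribute $o(t/\sqrt n)$ outside a negligible event. Put $u_{gk}=t\iota_gX_{gki}/(n_g\sqrt V)$, and let $\Psi_g$ be the cumulant function of $X_{g1j}$. Revealing the observations in order shows that
\[
\exp\sum_g\sum_{k\le n_g-\ell}\{u_{gk}X_{g,k+\ell,j}-\Psi_g(u_{gk})\}
\]
has mean one. On $\{Z_i\in\cG_i\}$ we have $\sum\Psi_g(u_{gk})\le\{1+o(1)\}t^2/2$, as in (b). Markov's inequality bounds the upper tail, and the lower tail is treated in the same way.

(d) We may assume $d=(\sigma_{ij1}-\sigma_{ij2})/\sqrt V\ge0$, so that $d^2=4r_{ij}\log p$. Fix $\delta>0$ and put $\vartheta=(t-d)_++\delta t$. Tilt each observation by $\exp\{\iota_g\vartheta X_{gki}X_{gkj}/(n_g\sqrt V)\}$. The tilt parameters are $O(t/\sqrt n)$, so each fixed moment changes by $O(t/\sqrt n)$.

Under the tilted law, Chebyshev's inequality gives $\hat V/V\to1$ in probability and $D/\sqrt V=d+\vartheta+o_P(t)$. Hence $F>t$ with tilted probability tending to one. The density of the original law relative to the tilted one is $\exp\{-\vartheta^2/2+o_P(t^2)\}$. Letting $\delta\downarrow0$ proves (d).
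\end{proof}

\begin{lemma}
Let Assumptions 2 and 3 hold and $\log p=o(n^{1/3})$. Put $d_n=(\log p)^{3/2}n^{-1/2}+p^{-1}$. The sets $\cG_i$ can be chosen so that, uniformly in $z\in\cG_i$, in $j$ and in $s$ in a compact subset of $(0,1)$,
\[
E\{L(z,Z_j)^k\}=E[G^{2k}\I\{G^2>\lambda(s)\}]\,\{1+O(d_n)\},\qquad k=1,2.
\]
\end{lemma}

\begin{proof}
Add the requirement $n_g^{-1}\sum_kw_{gk}^4\le C$ to the definition of $\cG_i$. Truncating the entries at $n_g^{1/6}$ and using Bernstein's inequality shows that it fails with negligible probability.

We use Theorem 2.3 of Jing, Shao and Wang (2003). For independent centered $\chi_k$, put $d=(\sum E\chi_k^2)^{1/2}/(\sum E|\chi_k|^3)^{1/3}$. The theorem states that, with an absolute implied constant and $\bar\Phi$ the normal tail,
\[
P\Big\{\sum\chi_k\ge t\Big(\sum\chi_k^2\Big)^{1/2}\Big\}=\bar\Phi(t)\big[1+O\{(1+t)^3/d^3\}\big],\qquad 0\le t\le d.
\]
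Take $\chi_{gk}=\iota_gw_{gk}X_{gkj}/n_g$. Then $D=\sum\chi_{gk}$ and $d\ge cn^{1/6}$. Moreover,
\[
\hat\theta_g-\frac1{n_g}\sum_kw_{gk}^2X_{gkj}^2=-\frac{2\bar X_{gj}}{n_g}\sum_kw_{gk}^2X_{gkj}+\frac{\bar X_{gj}^2}{n_g}\sum_kw_{gk}^2-\hat\sigma_g^2 .
\]
By sub-Gaussian tail bounds, the right side is $O(\log p/n)$ with probability $1-O(p^{-10})$. Hence $\hat V/\sum\chi_{gk}^2=1+O(\log p/n)$ with that probability. This changes the normal tail by a factor $1+O(\log^2p/n)$. Therefore $P\{|F(z,Z_j)|>t\}=2\bar\Phi(t)\{1+O(d_n)\}$ for $1\le t^2\le8\log p$. Integrate this tail. The cap changes the Gaussian moments by at most $p^{-4+o(1)}$, which is absorbed in the error.
\end{proof}

\subsection{Proof of Proposition 1(i) and (ii)}

Put $\epsilon=p^{-2s}$. For $i\not\sim j$, define
\[
g_{ij}(z)=EL(z,Z_j),\qquad m_{ij}=Eg_{ij}(Z_i),\qquad H_{ij}=L_{ij}-g_{ij}(Z_i)-g_{ji}(Z_j)+m_{ij}.
\]
Then $H_{ij}$ integrates to zero in either column. By Lemma 1(b), $g_{ij}\preceq\epsilon$ on $\cG_i$. Up to a constant, $\bar T_n(s)=Q+\Lambda$, where
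\[
Q=\sum_{i<j,\ i\not\sim j}H_{ij},\qquad \Lambda=\sum_i\sum_{j\not\sim i}g_{ij}(Z_i)+\sum_{i\le j,\ i\sim j}L_{ij}.
\]

The expectation $EH_{ij}H_{i'j'}$ vanishes unless each of the four indices is adjacent to another. After relabelling, this forces $i\sim i'$ and $j\sim j'$. If the four indices form a connected set, there are $O(pb^3)$ such terms, each $\preceq\epsilon$ in modulus. Otherwise there are $O(p^2b^2)$ terms, and each differs from $EL_{ij}L_{i'j'}$ by $\preceq\epsilon^2$.

Similarly, $EH_{ij}g_{i'j'}(Z_{i'})$ vanishes unless $i'$ is adjacent to both $i$ and $j$. This leaves $O(p^2b^2)$ terms of modulus $\preceq\epsilon^2$. For $i'\sim j'$, the expectation $EH_{ij}L_{i'j'}$ vanishes unless each of $i,j$ is adjacent to $i'$ or $j'$. This leaves $O(pb^3)$ terms of modulus $\preceq\epsilon$.

Since $\gamma<s$ and $\gamma<1/3$, all these errors are $O(p^{2-2s-c})$. Thus
\begin{equation}\label{variance}
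\sigma^2(s)=\sum_{i<j,\ i\not\sim j}EL_{ij}^2+\Xi+\var(\Lambda)+O(p^{2-2s-c}).
\end{equation}
Here $\Xi\ge0$ is the sum of $EL_{ij}L_{i'j'}$ over the $O(p^2b^2)$ disconnected configurations with $(i,j)\ne(i',j')$. Lemma 1(d) now gives (i).

Under the conditions of (ii), Lemma 2 shows that the first sum is $\tilde\sigma^2(s)\{1+o(1)\}$. Lemma 1(c) gives $\Xi\preceq p^{2-4s/(2-\rho_0)}=o\{\tilde\sigma^2(s)\}$. By Lemma 2, $\sum_jg_{ij}(Z_i)$ has variance $\preceq(p\epsilon d_n)^2$. Each summand of $\Lambda$ is correlated with only $p^{o(1)}$ others of its kind. With Lemma 1(a), this gives $\var(\Lambda)\preceq p^3\epsilon^2d_n^2+p\epsilon$, and (ii) follows. \qed

\subsection{Proof of Theorem 1}

(i) Theorem 1 of Janson (1988) states the following. If random variables have mean zero and variance one, and all their cumulants of order $k\ge k_0$ tend to zero for some fixed $k_0$, then they converge in law to $N(0,1)$.

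Fix $k$. The $k$th cumulant of $\bar T_n(s)$ is the sum of the joint cumulants of $L_{e_1},\dots,L_{e_k}$ over all index pairs $e_1,\dots,e_k$. Split the $2k$ indices into the connected components that they induce in the dependence graph, and call these \emph{clusters}. The columns of different clusters may be taken independent. Form a multigraph whose vertices are the $v$ clusters and whose edges, possibly loops, are $e_1,\dots,e_k$. The joint cumulant vanishes unless this multigraph is connected. In that case $v\le k+1$.

Let $P$ be a subset of the edges, and let a spanning forest of $P$ have $f(P)$ edges. We claim that
\begin{equation}\label{forest}
E\prod_{e\in P}L_e\preceq\epsilon^{f(P)}.
\end{equation}
Restrict all columns to the sets $\cG_i$, and bound the factors outside the forest by $8\log p$. A leaf cluster occurs in only one remaining factor. Integrating over it gives a factor $\preceq\epsilon$, by Lemma 1(b). Removing the leaves one at a time proves \eqref{forest}.

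The joint cumulant is a linear combination of products of such moments, over the partitions of the edges. For each partition, the spanning forests of the blocks together connect all clusters, so they have at least $v-1$ edges. The joint cumulant therefore has modulus $\preceq\epsilon^{v-1}$.

There are $O(p^vb^{2k-v})$ tuples with $v$ clusters. So the $k$th cumulant of $\bar T_n(s)$ has modulus
\[
\preceq\sum_{v=1}^{k+1}p^vb^{2k-v}\epsilon^{v-1}\preceq p\,\max(b^2,\ pb\epsilon)^k .
\]
By Proposition 1(i), the $k$th cumulant of $\bar T_n(s)/\sigma(s)$ has modulus
\[
\preceq p\,\max\{p^{2\gamma-(1-s)},\ p^{\gamma-s}\}^k .
\]
Both exponents inside the maximum are negative, so this tends to zero for all large $k$. Janson's theorem applies, and $T_n(s)=\bar T_n(s)$ with probability tending to one.

(ii) We may assume $\gamma<1-s$. Take $n_1=n_2=p$ and a small $c>0$. Form $m=\lfloor p^{s-c}\rfloor$ groups of $b=\lfloor p^\gamma\rfloor$ identical columns, and leave the other columns single. Distinct columns are independent with i.i.d.\ $N(0,1)$ entries.

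Let $T'$ be the part of $\bar T_n(s)$ in which both indices lie in groups. By Lemma 1,
\[
P(T'\ne0)\preceq p^{-2c},\qquad ET'\preceq b^2p^{-2c},\qquad ET'^2\ge b^4p^{-2c-o(1)}.
\]
Thus $\var(T')\ge p^{4\gamma-2c-o(1)}$, and $(T'-ET')/\sd(T')\to0$ in probability. Hoeffding's decomposition and Lemma 2 give
\[
\var\{\bar T_n(s)-T'\}\preceq(mb^2+p)(p\epsilon+p^2\epsilon^2/n)\preceq p^{2\gamma+1-s-c}+p^{2-2s}.
\]
Since $2\gamma>1-s$, this is $o\{\var(T')\}$ for small $c$. Hence $\{T_n(s)-\mu(s)\}/\sigma(s)\to0$ in probability. \qed

\subsection{Proof of Proposition 1(iii)}

We make the event $\{F>t\}$ depend on a lattice variable, so that changing one entry of a column moves an atom across the threshold.

\emph{Construction.} Let $N=n_1=n_2$, $t^2=\lambda(s)$ and $\kappa=t/(2\sqrt{2N})$. Put $h=N^{-c_1}$, where $c_1>0$ is so small that $t^3/\sqrt N=o(h^2)$. Let $\alpha_\pm=\pm1+O(\kappa)$ solve $\alpha-\kappa\alpha^2=\pm1$. All entries of the data are independent, and there are two types of column.

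There are $p_A=\lfloor p^{1-3c_1}\rfloor$ columns of type A. Their entries take the values $h,0,\alpha_+,\alpha_-$ with probabilities $1/N$, $1/2-1/N$, $\pi_+,\pi_-$. Here $\pi_++\pi_-=1/2$ and $\pi_+\alpha_++\pi_-\alpha_-=0$.

The other columns are of type B. They have entries $y_k$ in the first sample and $-y_k$ in the second, where $y_k+1/3$ is Bernoulli with mean $1/3$. Note that $y_k^2=2/9+y_k/3$. After centering, these populations satisfy $H_0$ and Assumptions 2--5 with $b=1$.

\emph{A family of columns.} Consider type A columns $z$ with no entry $h$. Let $k_{g\pm}$ count the entries $\alpha_\pm$ in sample $g$. Put $k_\pm=k_{1\pm}+k_{2\pm}$ and $m=\frac29\sum z_k^2$. Call $z$ \emph{special} if all four counts are within $2\sqrt N$ of their means and
\begin{equation}\label{special}
|\bar z_g|\le\frac{h^2}{t\sqrt N}\quad(g=1,2),\qquad t\sqrt m+\frac{k_+-k_-}3\in\mathbb Z+[h/4,h/2].
\end{equation}

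Each count vector in this range has probability $\asymp N^{-2}$. Put $w=h^2\sqrt N/t$, which is much larger than $t$. Up to $O(t)$, $N\bar z_g$ equals the deviation of $k_{g+}-k_{g-}$ from its mean. So the first condition in \eqref{special} allows $\asymp w$ values of each difference $k_{g+}-k_{g-}$.

Fix these two differences and $k_{2-}$, and let $k_{1-}$ run through $\asymp\sqrt N$ values. Then $t\sqrt m$ increases in steps of order $t/\sqrt N=o(h)$, through a range of order $t$. A fraction $\asymp h$ of these values satisfies the second condition. Hence special columns have probability at least $cw^2h/N=ch^5/t^2$.

\emph{Changing one entry.} Let $z$ be special, and obtain $z'$ by changing one zero of the first sample to $h$. Pair both with the same type B column, and let $y_*$ be its entry at the changed position. We work outside an event of probability $O(p^{-10})$, so that all the centered sums below are $O(t\sqrt N)$.

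For $z$, expanding the definitions gives
\[
ND=\sum z_ky_k+O(h^2),\qquad N^2\hat V=m+\tfrac13\sum z_k^2y_k+O(t^2).
\]
For $z'$ the same formulas hold, with $hy_*$ added to $ND$. Since $m=2N/9+O(t\sqrt N)$,
\[
tN\hat V^{1/2}=t\sqrt m+\kappa\sum z_k^2y_k+O(t^3/\sqrt N).
\]
Put $Y_\pm=\sum(z_k\mp\kappa z_k^2)y_k$. For $z$ we obtain
\[
F>t\iff Y_+>t\sqrt m+O(h^2),\qquad F<-t\iff Y_-<-t\sqrt m+O(h^2).
\]
For $z'$, add $hy_*$ to $Y_\pm$.

Let $B_\pm\sim\mathrm{Bin}(k_\pm,1/3)$ count the values $y_k=2/3$ at the positions where $z_k=\alpha_\pm$. With $c_\pm=1\pm2\kappa\alpha_\pm^2$,
\[
Y_+=B_+-B_--(k_+-k_-)/3,\qquad Y_-=c_+(B_+-k_+/3)-c_-(B_--k_-/3).
\]
Both have variance $m\{1+O(\kappa)\}$. Rotate the standardized pair $(B_+,B_-)$ to coordinates $(u,v)$, where $u$ is the standardized $Y_+$ or $Y_-$. Since $t^3=o(\sqrt N)$, the de Moivre--Laplace theorem gives mass $\asymp N^{-1}e^{-(u^2+v^2)/2}$ to each lattice point with $|u|,|v|=O(t)$. Also $u^2=t^2+o(1)$ when $|Y_\pm|=t\sqrt m+O(1)$.

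By \eqref{special}, $Y_+$ has an atom $y_0$ with $t\sqrt m-y_0\in[h/4,h/2]$. It contains $\asymp\sqrt N$ lattice points with $|v|\le1$, so its mass is at least $ce^{-t^2/2}/\sqrt N$. Passing from $z$ to $z'$ enlarges $\{F>t\}$ by exactly the event $\{Y_+=y_0,\ y_*=2/3\}$.

The event $\{F<-t\}$ can change only on the strip $|Y_-+t\sqrt m|\le h$. In a part of this strip where $v$ ranges over a unit interval, $B_-$ ranges over $O(\sqrt N)$ consecutive integers. Each value of $B_-$ gives at most one point. It gives one only if $(1-c_-/c_+)B_-$ lies modulo one in a fixed interval of length $2h$. Since $1-c_-/c_+\asymp\kappa$, there are
\[
O\{(\kappa\sqrt N+1)(h/\kappa+1)\}=O(h\sqrt N)
\]
such points. Summing over the unit intervals shows that the strip has mass $O(he^{-t^2/2}/\sqrt N)$.

Finally, both statistics exceed the threshold with probability $O(e^{-t^2/2})$, and then they differ by $O(th/\sqrt N)$. Let $g_B(z)=EL(z,Z_j)$ for $j$ of type B. Altogether, for large $p$,
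\[
g_B(z')-g_B(z)\ge\{c-O(h)\}\,t^2e^{-t^2/2}/\sqrt N\ge p^{-2s}/\sqrt N .
\]

\emph{Conclusion.} The function $g_B$ depends only on the counts, and the count vectors of $z$ and $z'$ have comparable probabilities. So for $i$ of type A,
\[
\sd\{g_B(Z_i)\}\ge ch^{5/2}t^{-1}p^{-2s}N^{-1/2}\ge p^{-2s-\xi/2-5c_1/2-o(1)},
\]
where we used $N\le p$. Up to a constant,
\[
E\{\bar T_n(s)\mid Z_i\}=(p-p_A)g_B(Z_i)+(p_A-1)g_A(Z_i)+L_{ii},
\]
with $g_A$ defined like $g_B$. By Lemma 2, the second term has standard deviation $\preceq p^{1-2s-\xi/2-3c_1}$. The third is at most $8\log p$. For small $c_1$ the first term dominates, because $1-2s>\xi$. As the columns are independent,
\[
\sigma^2(s)\ge\sum_{i\text{ of type A}}\var E\{\bar T_n(s)\mid Z_i\}\ge p^{3-4s-\xi-8c_1-o(1)}.
\]
This is of larger order than $\tilde\sigma^2(s)$ when $8c_1<1-2s-\xi$. \qed

\subsection{Proof of Theorem 2}

Call a quantity \emph{small} if it is $O(p^{-c})$ for some $c>0$. Since $J\le\log^2p$, union bounds and sums over the levels cost only a factor $p^{o(1)}$.

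Let $\cE$ be the set of pairs $e=(i,j)$, $i<j$, at graph distance greater than 3. Put $\epsilon_a=p^{-2s_a}$ and
\[
\varsigma_a^2=\Big(1+\frac1R\Big)\sum_{e\in\cE}EL_e^2(s_a),\qquad
\psi_{e,a}=\frac1{\varsigma_a}\Big\{L_e(s_a)-\frac1R\sum_{\ell=1}^RL_e^{(\ell)}(s_a)\Big\},\qquad W=\sum_{e\in\cE}\psi_e .
\]
Lemma 1(b) and (d) give $\varsigma_a^2=p^{2+o(1)}\epsilon_a$. By \eqref{key}, the vector $\psi_e$ integrates to zero in either column. Lemma 1(b) also gives
\[
|\psi_{e,a}|\preceq\varsigma_a^{-1},\qquad E|\psi_{e,a}|\preceq\epsilon_a/\varsigma_a,\qquad E\psi_{e,a}^2\preceq p^{-2}.
\]
The last two bounds hold conditionally on one of the two columns, if it lies in its set $\cG_i$.

\emph{Step 1: covariances.} For $e=(i,j)$ and $e'$ in $\cE$, write $e'\approx e$ if one endpoint of $e'$ is adjacent to $i$ and the other to $j$. There are at most $b^2$ such $e'$. If $e'\not\approx e$, then one of $i,j$ is adjacent to neither endpoint of $e'$, and so $E\psi_e\psi_{e'}^{\mathrm T}=0$.

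Put $\Gamma_e=\sum_{e'\approx e}E\psi_e\psi_{e'}^{\mathrm T}$. Its entries have modulus $\preceq p^{-2}$. In entry $(a,a')$ of $\sum_e\Gamma_e$, the terms with $e'=e$ and equal lags add up to
\[
\Gamma_{aa'}=\varsigma_{\max(a,a')}^2/(\varsigma_a\varsigma_{a'}).
\]
Lemma 1(c) applies to every other term, because $i$ and $j$ are at distance greater than 3. Reversing the order of a pair only changes the sign of its lag. These terms add up to $\preceq(\epsilon_a\epsilon_{a'})^{1/(2-\rho_0)-1/2}$, which is small. So $\sum_e\Gamma_e-\Gamma$ has small entries. Note that $\Gamma$ is the covariance matrix of $G_a=\mathbb B(\varsigma_a^2)/\varsigma_a$, $0\le a\le J$.

\emph{Step 2: local sums.} Let $U_e$ be the sum of $\psi_{e'}$ over those $e'\in\cE$ with an endpoint within distance 2 of $\{i,j\}$. It has $\preceq p$ terms, so Step 1 gives $EU_{e,a}^2\preceq p^{-1}$. We claim that
\begin{equation}\label{third}
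\sum_eE\big(|\psi_{e,a}|\,U_{e,a'}^2\big)\preceq p^{-\eta}+p^{-s_0}.
\end{equation}
Write $U_e=U'+U''$, where $U'$ contains the $p^{o(1)}$ pairs with both endpoints within distance 3 of $\{i,j\}$. Then $E(|\psi_{e,a}|U_{a'}'^2)\preceq\varsigma_a^{-1}p^{-2}$. The sum of this over $e$ is $\preceq\varsigma_a^{-1}\preceq p^{-\eta}$.

Each pair in $U''$ has one remote endpoint, which is adjacent to no index within distance 2 of $\{i,j\}$. Expand the square. A product of two terms has zero expectation against $|\psi_{e,a}|$ unless their remote endpoints are adjacent. This leaves $\preceq p$ products. Bound one factor by its supremum, and integrate the other over its remote column. Each product then contributes $\preceq\epsilon_a\epsilon_{a'}/(\varsigma_a\varsigma_{a'}^2)$. The total over $e$ is $\preceq\sqrt{\epsilon_a}\le p^{-s_0}$, which proves \eqref{third}.

\emph{Step 3: Gaussian approximation.} Let $\chi$ be smooth and nonincreasing, equal to 1 on $(-\infty,0]$ and to 0 on $[1,\infty)$. For $x\in\mathbb R$ and $0<\omega<1$, put $f(w)=\prod_a\chi\{(w_a-x)/\omega\}$. The function
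\[
u(w)=\int_0^1\big\{Ef(\sqrt v\,w+\sqrt{1-v}\,G)-Ef(G)\big\}\frac{dv}{2v}
\]
solves Stein's equation $w^{\mathrm T}\nabla u-\tr(\Gamma\nabla^2u)=f(w)-Ef(G)$. Its partial derivatives of orders one to three are $O(\omega^{-3})$.

Expand $\psi_e^{\mathrm T}\nabla u(W)$ around $W-U_e$. This vector involves no column within distance 2 of $\{i,j\}$.
\begin{itemize}
\item The term $E\psi_e^{\mathrm T}\nabla u(W-U_e)$ vanishes on integrating over $Z_j$.
\item In $E\psi_e^{\mathrm T}\nabla^2u(W-U_e)U_e$, each $e'\not\approx e$ contributes zero on integrating over $Z_i$ or $Z_j$. For $e'\approx e$, the four columns are independent of $W-U_e$. So this term equals $\tr\{\Gamma_eE\nabla^2u(W-U_e)\}$.
\item By \eqref{third}, the Taylor remainders add up to $O(\omega^{-3}p^{-c})$.
\end{itemize}
Replacing $W-U_e$ by $W$ in the trace costs $\preceq\omega^{-3}p^{-1/2}$ in total. With Step 1 we obtain $|Ef(W)-Ef(G)|=O(\omega^{-3}p^{-c})$.

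Each $G_a$ is standard normal, so $\max_aG_a$ has a density bounded by $J+1$. Taking $\omega=p^{-c/4}$ shows that
\begin{equation}\label{kolm}
\sup_x\big|P(\max_aW_a\le x)-P(\max_aG_a\le x)\big|\quad\text{is small.}
\end{equation}
Now let $\hat G$ be a centered Gaussian vector whose covariance matrix differs from $\Gamma$ by small entries. Gaussian integration by parts in Stein's equation gives \eqref{kolm} with $\hat G$ in place of $W$.

\emph{Step 4: the observed statistic.} By Lemma 1(a), no cap is active outside an event of small probability. There are $\preceq p$ pairs outside $\cE$. Their expected absolute contribution to $T_n-\hat\mu$ at level $s_a$ is $\preceq p\epsilon_a$ after capping, and this is small relative to $\varsigma_a$. Their contribution to $\hat\sigma^2$ is likewise small relative to $\varsigma_a^2$.

The capped contribution of $\cE$ to $\hat\sigma^2(s_a)$ has mean $\varsigma_a^2$, by \eqref{key}. In its variance, only pairs $e,e'$ with some adjacent endpoints matter. There are $\preceq p^2$ of them in which both endpoints of $e'$ are adjacent to $e$, each contributing $\preceq\epsilon_a$. There are $\preceq p^3$ others, each contributing $\preceq\epsilon_a^2$. The variance is thus $\preceq(p^{-2\eta}+p^{-1})\varsigma_a^4$.

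Also $EW_a^2=O(1)$ by Step 1. By Markov's inequality, outside an event of small probability, both
\[
\max_a|\hat\sigma(s_a)/\varsigma_a-1|\qquad\text{and}\qquad|\cV_n-\max_aW_a|
\]
are small. By Step 3, both the law of $\cV_n$ and the conditional law defining $\hat c_\alpha$ are then within a small Kolmogorov distance of the continuous law of $\max_aG_a$. This proves (i).

\emph{Step 5: the Gumbel limit.} Put $v_a=2\log(\varsigma_0/\varsigma_a)$, so that $\Gamma_{aa'}=e^{-|v_a-v_{a'}|/2}$. Thus $G_a=O(v_a)$ for a stationary Ornstein--Uhlenbeck process $O$. By Lemma 2,
\[
v_a=\log\{\tilde\sigma^2(s_0)/\tilde\sigma^2(s_a)\}+O(d_n+p^{-1/2}).
\]
The derivative of $-\log\tilde\sigma^2$ with respect to $\lambda$ tends to $1/2$. So the points $v_a$ have mesh $O\{(\log p)^{-c}\}$, and they span an interval of length $H=2(1-s_0-\eta)\{1+o(1)\}\log p$.

By the modulus of continuity of $O$, its maximum over these points differs from its maximum over $[0,H]$ by $o_P(y^{-1/2})$. The limit theorem of Darling and Erd\H os (1956), in the form of Theorem 12.3.5 of Leadbetter, Lindgren and Rootz\'en (1983), states that
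\[
P\Big\{\sqrt{2\log H}\max_{[0,H]}O-2\log H-\tfrac12\log\log H+\tfrac12\log(4\pi)\le x\Big\}\to\exp(-e^{-x}).
\]
Substituting $\log H=y+\log\{2(1-s_0-\eta)\}+o(1)$ gives (ii). \qed

\subsection{Proof of Proposition 2}

Since $r>\rho(\beta)$, there is $s\in(0,1)$ with
\[
2-2\beta-2(\sqrt s-\sqrt r)_+^2>1-s.
\]
Take $s=4r$ if $r<1/4$, and $s$ close to 1 otherwise. Let $s_0<s<1-\eta$, and choose $a$ with $s_a\to s$.

The bounds on $W$, on the shifted terms and on $\hat\sigma$ in the proof of Theorem 2 did not use $H_0$. So $W_a=O_P(1)$ and $\hat\sigma(s_a)=p^{1-s+o(1)}$ with probability tending to one. The shifted terms outside $\cE$ add up to $o_P(\varsigma_a)$.

If $i\not\sim j$, Davydov's inequality and Assumption 5 make $n_g\sigma_{ijg}^2$ negligible. Hence every pair with $r_{ij}\ge r$ is adjacent, and lies outside $\cE$. Let $K$ count those of these pairs with $M_{ij}>\lambda(s_a)$. Lemma 1(d) gives $EK\ge p^{1-s+c}$. Each indicator in $K$ is correlated with at most $2b^2$ of them, so $\var(K)\le2b^2EK$. Thus $K\ge EK/2$ with probability tending to one.

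The other unshifted terms outside $\cE$ are nonnegative. Therefore $\cV_n\ge p^{c/2}$ with probability tending to one. A union bound gives $\hat c_\alpha\le[2\log\{(J+1)/\alpha\}]^{1/2}$, and the result follows. \qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Barbour, A. D., Karo\'nski, M. and Ruci\'nski, A. (1989). A central limit theorem for decomposable random variables with applications to random graphs. \emph{J. Combin. Theory Ser. B}, \textbf{47}, 125--145.
\item Bradley, R. C. (2005). Basic properties of strong mixing conditions. A survey and some open questions. \emph{Probab. Surv.}, \textbf{2}, 107--144.
\item Cai, T., Liu, W. and Xia, Y. (2013). Two-sample covariance matrix testing and support recovery in high-dimensional and sparse settings. \emph{J. Amer. Statist. Assoc.}, \textbf{108}, 265--277.
\item Chen, S. X., Guo, B. and Qiu, Y. (2019). Multi-level thresholding test for high dimensional covariance matrices. arXiv:1910.13074.
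\item Chen, S. X., Qiu, Y. and Zhang, S. (2023). Sharp optimality for high-dimensional covariance testing under sparse signals. \emph{Ann. Statist.}, \textbf{51}, 1921--1945.
\item Darling, D. A. and Erd\H os, P. (1956). A limit theorem for the maximum of normalized sums of independent random variables. \emph{Duke Math. J.}, \textbf{23}, 143--155.
\item Delaigle, A., Hall, P. and Jin, J. (2011). Robustness and accuracy of methods for high dimensional data analysis based on Student's $t$-statistic. \emph{J. R. Stat. Soc. Ser. B}, \textbf{73}, 283--301.
\item Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures. \emph{Ann. Statist.}, \textbf{32}, 962--994.
\item Ingster, Y. I. (1997). Some problems of hypothesis testing leading to infinitely divisible distributions. \emph{Math. Methods Statist.}, \textbf{6}, 47--69.
\item Janson, S. (1988). Normal convergence by higher semiinvariants with applications to sums of dependent random variables and random graphs. \emph{Ann. Probab.}, \textbf{16}, 305--312.
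\item Jing, B.-Y., Shao, Q.-M. and Wang, Q. (2003). Self-normalized Cram\'er-type large deviations for independent random variables. \emph{Ann. Probab.}, \textbf{31}, 2167--2215.
\item Leadbetter, M. R., Lindgren, G. and Rootz\'en, H. (1983). \emph{Extremes and Related Properties of Random Sequences and Processes}. New York: Springer.
\item Li, J. and Chen, S. X. (2012). Two sample tests for high-dimensional covariance matrices. \emph{Ann. Statist.}, \textbf{40}, 908--940.
\item Zhong, P.-S., Chen, S. X. and Xu, M. (2013). Tests alternative to higher criticism for high-dimensional means under sparsity and column-wise dependence. \emph{Ann. Statist.}, \textbf{41}, 2820--2851.
\end{list}

\end{document}
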